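# An elementary proof of the homogenization theorem for rigid layers in single-slip plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christowiak and Kreisbeck computed the Γ-limit of a planar composite in which rigid layers alternate with layers carrying one slip system. We give a short proof of their theorem for every slip direction and every bounded simply connected Lipschitz domain, using only textbook analysis. Rigidity follows by passing to the limit in a two-point identity. One inequality then gives both the constraint on the limit and the lower bound. In the recovery sequence, convex integration is replaced by a map with nine affine pieces that satisfies the single-slip constraint exactly.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded simply connected Lipschitz domain. Fix $\lambda\in(0,1)$ and a unit vector $s=(s_1,s_2)$, and put $m=(-s_2,s_1)$ and
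$$\mathcal M_s=\{F\in\mathbb R^{2\times2}:\det F=1,\ |Fs|=1\}.$$
The indicator $\chi_\varepsilon=\chi_\varepsilon(x_2)$ of the soft layers equals $1$ if $x_2/\varepsilon\in\mathbb Z+[0,\lambda)$ and $0$ otherwise. Thus $\chi_\varepsilon\overset*\rightharpoonup\lambda$ in $L^\infty$. Throughout, $\varepsilon$ runs through an arbitrary sequence tending to $0$.

Let $L^2_0$ be the space of maps in $L^2(\Omega;\mathbb R^2)$ with mean zero. Call $u\in L^2_0\cap W^{1,2}$ *admissible* if $\nabla u\in\mathcal M_s$ a.e. and $\nabla u\in SO(2)$ a.e. on $\{\chi_\varepsilon=0\}$. For such $u$ set
$$E_\varepsilon(u)=\int_\Omega\big(|\nabla u\,m|^2-1\big)\,dx=\int_\Omega\chi_\varepsilon\big(|\nabla u\,m|^2-1\big)\,dx,$$
and set $E_\varepsilon=\infty$ elsewhere on $L^2_0$.

Let $K=\mathbb R$ if $s_2=0$. Otherwise let $K$ be the closed interval with endpoints $0$ and $-2\lambda s_1/s_2$. Consider maps $u\in L^2_0\cap W^{1,2}$ with
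$$\nabla u=R(\mathbb I+\gamma\,e_1\otimes e_2),\qquad R\in SO(2)\text{ constant},\quad\gamma\in L^2(\Omega).\tag{1}$$
If (1) holds and $\gamma\in K$ a.e., set
$$E(u)=\frac{s_1^2}{\lambda}\int_\Omega\gamma^2\,dx-2s_1s_2\int_\Omega\gamma\,dx.$$
Set $E=\infty$ elsewhere on $L^2_0$.

**Theorem** (Christowiak–Kreisbeck [1, Theorem 1.1]). *Sequences with $\sup_\varepsilon E_\varepsilon(u_\varepsilon)<\infty$ are relatively compact in $L^2_0$, and $E_\varepsilon$ Γ-converges to $E$ in $L^2$. That is:*

* *if $u_\varepsilon\to u$ in $L^2_0$, then $\liminf E_\varepsilon(u_\varepsilon)\ge E(u)$;*
* *if $E(u)<\infty$, there are $u_\varepsilon\to u$ in $L^2_0$ with $E_\varepsilon(u_\varepsilon)\to E(u)$.*

As in [1], we associate with (1) the mean gradient in the soft layers,
$$N=R\Big(\mathbb I+\frac\gamma\lambda\,e_1\otimes e_2\Big),\qquad\text{so that}\quad\nabla u=\lambda N+(1-\lambda)R,\quad\det N=1.$$
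Expanding $|Ns|^2$ and $|Nm|^2$ gives
$$\gamma\in K\iff|Ns|\le1,\qquad\qquad\frac{s_1^2}\lambda\gamma^2-2s_1s_2\gamma=\lambda\big(|Nm|^2-1\big).\tag{2}$$

### 1.2 Previous proofs

The proof in [1] has three parts.

* **Rigidity.** Formula (1) is derived from an estimate between the rotations of neighbouring layers, Helly's selection principle, and a regularity argument for the limit rotation.
* **Lower bound.** It is proved first for piecewise affine limits. General limits require doubly indexed comparison sequences, built separately for $s=e_1$ and $s\neq e_1$.
* **Recovery.** For inclined $s$, the proof uses Conti's optimal laminate [2], the boundary correction of Conti and Theil [3, Theorem 4], and the constrained convex integration theorem of Müller and Šverák [4, Theorem 1.3]. Localization and diagonalization follow.

Later work treats stiff elastic layers in any dimension [5], linear growth [6], and two slip systems [7]. The rigidity proofs in [5, 6] adapt that of [1]. The paper [7] quotes that rigidity result and follows the scheme of [1] for both bounds. I know of no simpler proof of the full theorem than the one in [1].

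### 1.3 What is new

The statement is that of [1]. Each part of its proof is replaced by a shorter one.

1. **Rigidity without comparing layers** (Lemma 1). No estimate between layers and no compactness theorem for their rotations is needed.
2. **A direct lower bound.** The single inequality (5) gives both $\gamma\in K$ and the energy bound, for all $s$ and all limits, without approximation.
3. **Recovery without convex integration** (Lemma 2). If $\det N=1$ and $|Ns|<1$, then the inclusion $\nabla v\in\mathcal M_s$ with boundary values $Nx$ has, on a suitable parallelogram, an exact solution with nine affine pieces and almost minimal energy.

The third point is the main one: it replaces the inputs from [2], [3] and [4] together.

The cell layout is a skewed version of the area-preserving construction of Conti and Theil [3]; see also [8]. What is new is that it can be tuned so that all its gradients lie in $\mathcal M_s$. Related finite constructions appear for special martensitic wells in [9, 10], and for the relaxed single-slip inclusion in [11]. I have not found Lemma 2 in the literature. Viewing slip lines as inextensible fibres, as in [12], suggested the construction.

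### 1.4 Standard facts

We use the Poincaré inequality, Rellich's theorem, Lebesgue's differentiation theorem, the implicit function theorem, and the fact that the gradient of a Sobolev function vanishes a.e. on each level set. We also use the following.

**(F1)** *A $W^{1,2}$ map on a rectangle with gradient in $SO(2)$ a.e. is a rigid motion.* Indeed, it solves the Cauchy–Riemann equations, so it is holomorphic by Weyl's lemma. Its derivative has modulus one and is therefore constant.

**(F2)** *If $u_\varepsilon\rightharpoonup u$ in $W^{1,2}$ and $\det\nabla u_\varepsilon=1$, then $\det\nabla u=1$.* Pass to the limit in
$$\int\zeta\det\nabla v=\int v^1(\partial_2\zeta\,\partial_1v^2-\partial_1\zeta\,\partial_2v^2),\qquad\zeta\in C_c^\infty(\Omega).$$

**(F3)** *If $g\in L^2(\Omega)$ and $\partial_1g=0$ in distributions, then $ge_2=\nabla\varphi$ for some $\varphi\in W^{1,2}(\Omega)$.* This is the Poincaré lemma on a bounded simply connected Lipschitz domain [13, Chapter I, Theorem 2.9]. If $g$ is bounded, $\varphi$ is locally Lipschitz.

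All rectangles below are open and have sides parallel to the axes.

## 2. Compactness and the lower bound

Suppose $\sup E_\varepsilon(u_\varepsilon)<\infty$. Since $|\nabla u_\varepsilon s|=1$, we have $\int_\Omega|\nabla u_\varepsilon|^2=E_\varepsilon(u_\varepsilon)+2|\Omega|$. By Poincaré and Rellich, a subsequence converges to some $u\in L^2_0$, weakly in $W^{1,2}$ and strongly in $L^2$. This proves compactness. By (F2), $\det\nabla u=1$.

It suffices to prove the lower bound along such sequences.

**Lemma 1.** *The limit $u$ has the form (1), and $(1-\chi_\varepsilon)(\nabla u_\varepsilon-R)\to0$ in $L^2(\Omega)$.*

*Proof.* Fix a rectangle $I\times J\subset\Omega$. For $(t,t',y)\in I\times I\times J$ put
$$\Delta_\varepsilon=u_\varepsilon(t',y)-u_\varepsilon(t,y),\qquad\Delta=u(t',y)-u(t,y).$$
Then $\Delta_\varepsilon\to\Delta$ in $L^2(I\times I\times J)$. By (F1), $u_\varepsilon$ is a rigid motion on each rigid layer of the rectangle, so
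$$(1-\chi_\varepsilon(y))\,\big(|\Delta_\varepsilon|-|t'-t|\big)=0.$$
The first factor converges weakly* to $1-\lambda>0$, and the second converges strongly. Hence $|\Delta|=|t'-t|$ a.e.

For a.e. $y$, the continuous map $u(\cdot,y)$ is thus an isometry of an interval into the Euclidean plane, and so it is affine:
$$u(t,y)=t\,\alpha(y)+\beta(y),\qquad|\alpha|=1.$$
Both $\alpha$ and $\beta$ are linear combinations of two vertical slices of $u$, so they belong to $W^{1,2}(J)$. Now
$$1=\det\nabla u=t\det(\alpha|\alpha')+\det(\alpha|\beta')$$
forces $\det(\alpha|\alpha')=0$, while $|\alpha|=1$ gives $\alpha\cdot\alpha'=0$. Therefore $\alpha'=0$.

As $\Omega$ is connected, $\partial_1u=Re_1$ on $\Omega$ for a single $R\in SO(2)$. Together with $\det\nabla u=1$, this is (1).

On the rigid layers $\Delta_\varepsilon=(t'-t)\,\partial_1u_\varepsilon(t,y)$. Consequently
$$(1-\chi_\varepsilon)(t'-t)\big(\partial_1u_\varepsilon(t,y)-Re_1\big)=(1-\chi_\varepsilon)(\Delta_\varepsilon-\Delta)\to0\quad\text{in }L^2.\tag{3}$$
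We have $\int_I(t'-t)^2dt'\ge|I|^3/12$, and $|R'-R|=\sqrt2\,|R'e_1-Re_1|$ for rotations $R,R'$. So (3) gives $(1-\chi_\varepsilon)(\nabla u_\varepsilon-R)\to0$ in $L^2(I\times J)$. These functions are uniformly bounded, so they also converge in $L^2(\Omega)$. ∎

By Lemma 1,
$$\chi_\varepsilon\nabla u_\varepsilon=\nabla u_\varepsilon-(1-\chi_\varepsilon)\nabla u_\varepsilon\ \rightharpoonup\ \nabla u-(1-\lambda)R=\lambda N\quad\text{in }L^2(\Omega).\tag{4}$$
Let $z\in\mathbb R^2$ and let $D\subset\Omega$ be measurable. Multiply
$$|\nabla u_\varepsilon z|^2\ge2\,\nabla u_\varepsilon z\cdot Nz-|Nz|^2$$
by $\chi_\varepsilon$, integrate over $D$, and use (4). This yields
$$\liminf_{\varepsilon\to0}\int_D\chi_\varepsilon|\nabla u_\varepsilon z|^2\,dx\ \ge\ \lambda\int_D|Nz|^2\,dx.\tag{5}$$

For $z=s$ the left side equals $\lambda|D|$. Since $D$ is arbitrary, $|Ns|\le1$ a.e., which by (2) means $\gamma\in K$ a.e.

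For $z=m$ and $D=\Omega$, subtract $\int_\Omega\chi_\varepsilon\to\lambda|\Omega|$ and use (2). The result is $\liminf E_\varepsilon(u_\varepsilon)\ge E(u)$, the lower bound.

## 3. An exact cell with nine pieces

**Lemma 2.** *Let $N$ be a matrix with $\det N=1$ and $|Ns|\le1$, and let $\delta>0$. There are a parallelogram $P$ and a continuous map $\theta:P\to\mathbb R^2$, with at most nine affine pieces, such that*
$$\theta=0\ \text{ on }\partial P,\qquad N+\nabla\theta\in\mathcal M_s\ \text{ and }\ |\nabla\theta\,m|\le\delta\ \text{ a.e. in }P.$$

*Proof.* If $|Ns|=1$, take $\theta=0$. Assume $|Ns|<1$. In this proof we use coordinates in the basis $(s,m)$, so that $s=e_1$ and $m=e_2$.

The quadratic $t\mapsto|N(e_1+te_2)|^2-1$ is negative at $0$. Hence
$$|N(e_1+te_2)|^2-1=c\,(t-a)(t+b)\qquad\text{with }a,b,c>0.\tag{6}$$
We construct $\Phi=\mathrm{id}+\psi$ such that $\psi=0$ on $\partial P$, $\det\nabla\Phi=1$, $|N\partial_1\Phi|=1$, and $\partial_2\psi$ is small. Then $\theta=N\psi$ is the required map.

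**Step 1: the cell.** Take parameters $\mu\in(0,1)$, $r>0$ and a small $h>0$. Put
$$p=a\mu,\qquad k=p-\mu r,$$
$$T=(0,1/h),\qquad S=(1,r),\qquad A=(\mu+hk,\,r),\qquad B=(\mu-hk,\,-r).$$
Write $X'=-X$, and let $P$ be the parallelogram $STS'T'$. The horizontal distances from $A$ and from $B$ to the right boundary of $P$ are
$$\ell_1=1-\mu-hk,\qquad\ell_2=\frac{1-hr}{1+hr}-\mu+hk.$$
For small $h$, locally uniformly in $(\mu,r)$, we have $hr<1$ and $\ell_1,\ell_2>0$. The points $B'$ and $A$ then cut the segment $P\cap\{x_2=r\}$ into consecutive parts of lengths $\ell_2$, $2\mu$, $\ell_1$. Thus $P$ is tiled by the parallelogram $P_1=AB'A'B$, the triangles
$$P_2=TB'A,\qquad P_3=TSA,\qquad P_4=T'SB,\qquad P_5=SAB,$$
and the reflections of these triangles through the origin. In the following sketch, each of the four bent outer arcs stands for a straight side of $P$.

```
+---------T---------+
|        / \        |
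|  4'   / 2 \   3   |
|      B'----A------S
|     /|     | 5  / |
|   /  |  1  |  /   |
| / 5' |     |/     |
S'-----A'----B      |
|   3'  \ 2'/   4   |
|        \ /        |
+---------T'--------+
```

Let $\psi$ be the odd continuous map that is affine on each piece and satisfies $\psi(S)=\psi(T)=0$ and
$$\psi(A)=hp\,(T-S)=p\,(-h,\,1-hr),\qquad\psi(B)=hp\,(T+S)=p\,(h,\,1+hr).$$
This is consistent on $P_1$, where $\psi$ is linear. Clearly $\psi=0$ on $\partial P$.

**Step 2: the gradients.** Set
$$v_0=(1,a),\qquad v_1=e_1-\frac{\psi(A)}{\ell_1},\qquad v_2=e_1-\frac{\psi(B)}{\ell_2}.$$
We claim that on every piece
$$\det\nabla\Phi=1,\qquad\partial_1\Phi\in\{v_0,v_1,v_2\},\qquad\partial_2\psi=O(h),\tag{7}$$
with the last bound locally uniform in $(\mu,r)$. Since $\nabla\psi$ is even, it suffices to check $P_1,\dots,P_5$.

*Pieces $P_1$ and $P_2$.* Using $a(k-p)=-pr$, one finds $\psi(x)=ax_1e_2-hp\,v_0$ at $x=A$ and at $x=B'$. Therefore
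$$\psi(x)=ax_1e_2-hp\,\frac{x_2}{r}\,v_0\ \text{ on }P_1,\qquad\psi(x)=ax_1e_2-hp\,\frac{1-hx_2}{1-hr}\,v_0\ \text{ on }P_2.$$
On both pieces $\partial_1\Phi=v_0$, and $\partial_2\psi$ is an $O(h)$ multiple of $v_0$. Hence $\det\nabla\Phi=\det(v_0|e_2)=1$.

*Pieces $P_3$ and $P_4$.* Here $\psi$ vanishes on a side of $P$ and takes values parallel to that side. So $\Phi$ is a simple shear and has determinant $1$. By the definition of $\ell_1$ and $\ell_2$, we have $\partial_1\Phi=v_1$ on $P_3$ and $\partial_1\Phi=v_2$ on $P_4$. Differentiating along the respective side gives
$$\mp h\,\partial_1\psi+(1\mp hr)\,\partial_2\psi=0,$$
so $\partial_2\psi=O(h)$.

*Piece $P_5$.* It shares the horizontal edge $AS$ with $P_3$, so $\partial_1\Phi=v_1$. Moreover $A-B=2(hk,r)$ and $\Phi(A)-\Phi(B)=2r(-h\mu,\,1-hp)$. Hence
$$\partial_2\Phi=(-h\mu,\,1-hp)-\frac{hk}{r}\,v_1=e_2+O(h).$$
Finally, $\ell_1v_1=\big(\ell_1+hp,\,-p(1-hr)\big)$ and $\ell_1+hp+\mu(1-hr)=1$. Therefore
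$$\ell_1\det\nabla\Phi=(\ell_1+hp)(1-hp)-hp\,\mu(1-hr)=(\ell_1+hp)-hp=\ell_1.$$
This proves (7).

**Step 3: choice of $\mu$ and $r$.** By (6), $|Nv_0|=1$. We use the two free parameters to achieve $|Nv_1|=|Nv_2|=1$.

Put $L=1-\mu$ and $w=(1,-p/L)$. We have $\ell_1=L-hk$, $\ell_2=L+h(k-2r)+O(h^2)$ and $rL-k=r-p$. These give
$$v_1=w+\frac{hp}{L}\Big(w+\frac rL\,e_2\Big)+O(h^2),\qquad v_2=w-\frac{hp}{L}\Big(w+\frac{3r}L\,e_2\Big)+O(h^2).$$
The vectors $v_1,v_2$ are smooth in $(h,\mu,r)$ near $h=0$ and coincide at $h=0$. So
$$f_1=|Nv_1|^2-1,\qquad f_2=\frac{|Nv_1|^2-|Nv_2|^2}{h}$$
extend smoothly across $h=0$. With $\sigma=2\,Nw\cdot Ne_2$, their values at $h=0$ are
$$f_1=|Nw|^2-1,\qquad f_2=\frac{4p}{L}\Big(|Nw|^2+\frac{r\sigma}{L}\Big).$$

Take $\mu_0=b/(a+b)$. Then $w=(1,-b)$, and (6) gives $|Nw|=1$ and $\sigma=-c(a+b)<0$. Take $r_0=-L/\sigma>0$. At $(h,\mu,r)=(0,\mu_0,r_0)$ we then have $f_1=f_2=0$ and
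$$\partial_\mu f_1=-\frac{a\sigma}{L^2}\ne0,\qquad\partial_rf_1=0,\qquad\partial_rf_2=\frac{4p\sigma}{L^2}\neq0.$$
By the implicit function theorem, for small $h>0$ the system $f_1=f_2=0$ has a solution $(\mu(h),r(h))$, and this solution tends to $(\mu_0,r_0)$ as $h\to0$.

For these parameters, (7) gives $N+\nabla\theta=N\nabla\Phi\in\mathcal M_s$ and $\partial_2\theta=O(h)$. Choosing $h$ small completes the proof. ∎

**Corollary 3.** *Let $U\subset\mathbb R^2$ be bounded and open, and let $\delta>0$. Let $N:U\to\mathbb R^{2\times2}$ be locally constant, with $\det N=1$ and $|Ns|\le1$. Then there is a Lipschitz map $\theta:\mathbb R^2\to\mathbb R^2$, vanishing outside $U$, with*
$$N+\nabla\theta\in\mathcal M_s\ \text{ a.e. in }U,\qquad|\nabla\theta\,m|\le\delta\ \text{ a.e.},\qquad|\theta|\le\delta\operatorname{diam}U.$$

*Proof.* On each component of $U$ the matrix $N$ is constant; let $P$ and $\theta_P$ be given by Lemma 2. Use the dyadic decomposition in affine coordinates in which $P$ is the unit square. It writes the component as a countable union of non-overlapping copies $y_j+\rho_jP$. Set $\theta(x)=\rho_j\theta_P((x-y_j)/\rho_j)$ on each copy, and $\theta=0$ outside $U$.

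On each copy, $|\nabla\theta\,s|\le2$ and $|\nabla\theta\,m|\le\delta$, and $\theta$ vanishes on the boundary. Keeping finitely many copies therefore gives a $(2+\delta)$-Lipschitz map on $\mathbb R^2$ that is $\delta$-Lipschitz in direction $m$. Both properties pass to the pointwise limit $\theta$. The bound on $|\theta|$ follows by moving in direction $m$ until one leaves $U$. ∎

## 4. Recovery sequences

Let $E(u)<\infty$, with $R$, $\gamma$ and $N$ as in §1.1. Taking the curl in (1) gives $\partial_1\gamma=0$.

To apply Corollary 3, we approximate $\gamma$ by step functions. If the horizontal sections of $\Omega$ are intervals, then $\gamma$ is a function of $x_2$, and it suffices to average it over intervals of length $\varepsilon$. The next lemma does this for general $\Omega$.

**Lemma 4.** *Let $s_2\ne0$, so that $K$ is compact. There are functions $\gamma_\varepsilon:\Omega\to K$ with $\partial_1\gamma_\varepsilon=0$, each locally constant on an open set of full measure, such that $\gamma_\varepsilon\to\gamma$ in $L^2(\Omega)$.*

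*Proof.* Call a maximal horizontal open segment in $\Omega$ a *chord*. By Fubini's theorem, a bounded measurable function $g$ that is constant on every chord satisfies $\partial_1g=0$.

Cover $\Omega$ by rectangles $Q_1,Q_2,\dots\subset\Omega$. Let $U_i$ be the union of the chords that meet $Q_i$. It is open and connected.

We first show that $\Omega\cap\partial U_i$ is a null set. By (F3), there is a locally Lipschitz function with gradient $\mathbf 1_{\Omega\setminus U_i}\,e_2$. It is constant on $U_i$, hence on $\Omega\cap\overline{U_i}$, so its gradient vanishes a.e. there. But this gradient equals $e_2$ a.e. on $\Omega\cap\partial U_i$, so that set is null.

Again by (F3), $\gamma e_2=\nabla\varphi$ with $\varphi$ locally Lipschitz and constant on chords. On $U_i$ the function $\varphi$ depends only on $x_2$. Hence $\gamma=g_i(x_2)$ a.e. on $U_i$ for some measurable $g_i:\mathbb R\to K$, taken to be $0$ at heights not attained in $U_i$. Let $g_i^\varepsilon$ be obtained by averaging $g_i$ over each interval $[\varepsilon n,\varepsilon(n+1))$, $n\in\mathbb Z$. Define
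$$\gamma_\varepsilon(x)=g_i^\varepsilon(x_2)\qquad\text{for }x\in U_i\setminus(U_1\cup\dots\cup U_{i-1}).$$
This function takes values in $K$ and is constant on chords. It is constant near every point that lies neither on a boundary $\partial U_j$ nor on a line $x_2\in\varepsilon\mathbb Z$. It converges to $\gamma$ a.e. by Lebesgue's differentiation theorem, and hence in $L^2$ by boundedness. ∎

We now build the recovery sequence. If $s_2\neq0$, take $\gamma_\varepsilon$ from Lemma 4. If $s_2=0$, take $\gamma_\varepsilon=\gamma$. Put
$$N_\varepsilon=R\Big(\mathbb I+\frac{\gamma_\varepsilon}\lambda\,e_1\otimes e_2\Big).$$
Then $N_\varepsilon\to N$ in $L^2$, $\det N_\varepsilon=1$, and $|N_\varepsilon s|\le1$ by (2).

Since $\partial_1(\chi_\varepsilon\gamma_\varepsilon)=0$, fact (F3) provides $\bar u_\varepsilon\in L_0^2\cap W^{1,2}$ with
$$\nabla\bar u_\varepsilon=R\Big(\mathbb I+\frac{\chi_\varepsilon\gamma_\varepsilon}{\lambda}\,e_1\otimes e_2\Big)=(1-\chi_\varepsilon)R+\chi_\varepsilon N_\varepsilon.$$
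These gradients converge weakly in $L^2$ to $(1-\lambda)R+\lambda N=\nabla u$. By Poincaré and Rellich, $\bar u_\varepsilon\to u$ in $L^2$.

If $s_2=0$, then $N_\varepsilon\in\mathcal M_s$ already, and we put $\theta_\varepsilon=0$. Otherwise $N_\varepsilon$ is locally constant on an open subset $U$ of the soft layers in $\Omega$ that has full measure in them. In that case, let $\theta_\varepsilon$ be given by Corollary 3 with $\delta=\varepsilon$. Define
$$u_\varepsilon=\bar u_\varepsilon+\theta_\varepsilon-\frac1{|\Omega|}\int_\Omega\theta_\varepsilon\,dx.$$

The gradient of $u_\varepsilon$ equals $R$ a.e. on the rigid layers, and equals $N_\varepsilon+\nabla\theta_\varepsilon\in\mathcal M_s$ a.e. on the soft layers. So $u_\varepsilon$ is admissible. Since $|\theta_\varepsilon|\le\varepsilon\operatorname{diam}\Omega$, we have $u_\varepsilon\to u$ in $L^2$.

Finally, $N_\varepsilon m+\nabla\theta_\varepsilon m\to Nm$ strongly in $L^2$, and $\chi_\varepsilon\overset*\rightharpoonup\lambda$. By (2),
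$$E_\varepsilon(u_\varepsilon)=\int_\Omega\chi_\varepsilon\big(|N_\varepsilon m+\nabla\theta_\varepsilon m|^2-1\big)\,dx\ \longrightarrow\ \lambda\int_\Omega\big(|Nm|^2-1\big)\,dx=E(u).$$
This completes the proof of the theorem. ∎

**Remark.** The proof also covers [1, Theorem 4.1], where $s=e_1$ and $\tau\ge0$ times the $L^1$ norm of the slip $\partial_1u_\varepsilon\cdot\partial_2u_\varepsilon$ is added to the energy. As observed in [1], the unit vectors $\partial_1u_\varepsilon$ converge weakly to the unit vector $Re_1$, and hence strongly. The slip therefore converges to $\gamma$ weakly in $L^1$, which adds $\tau\int_\Omega|\gamma|$ to the lower bound. The recovery sequence above has slip $\chi_\varepsilon\gamma/\lambda$ and attains this value.

## References

[1] F. Christowiak, C. Kreisbeck, *Homogenization of layered materials with rigid components in single-slip finite crystal plasticity*, Calc. Var. Partial Differential Equations 56 (2017), article 75. Theorem numbers refer to arXiv:1604.03483.

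[2] S. Conti, *Relaxation of single-slip single-crystal plasticity with linear hardening*, in: Multiscale Materials Modeling, Freiburg, 2006.

[3] S. Conti, F. Theil, *Single-slip elastoplastic microstructures*, Arch. Ration. Mech. Anal. 178 (2005), 125–148.

[4] S. Müller, V. Šverák, *Convex integration with constraints and applications to phase transitions and partial differential equations*, J. Eur. Math. Soc. 1 (1999), 393–422.

[5] F. Christowiak, C. Kreisbeck, *Asymptotic rigidity of layered structures and its application in homogenization theory*, Arch. Ration. Mech. Anal. 235 (2020); arXiv:1808.10494.

[6] E. Davoli, R. Ferreira, C. Kreisbeck, *Homogenization in BV of a model for layered composites in finite crystal plasticity*, Adv. Calc. Var. 14 (2021); arXiv:1901.11517.

[7] A. Ishikawa, K. Svadlenka, *Homogenization of layered materials with rigid components in two-slip finite crystal plasticity*, arXiv:2407.02912.

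[8] S. Conti, *Quasiconvex functions incorporating volumetric constraints are rank-one convex*, J. Math. Pures Appl. 90 (2008), 15–30.

[9] S. Conti, M. Klar, B. Zwicknagl, *Piecewise affine stress-free martensitic inclusions in planar nonlinear elasticity*, Proc. R. Soc. A 473 (2017), 20170235.

[10] P. Cesana, F. Della Porta, A. Rüland, C. Zillinger, B. Zwicknagl, *Exact constructions in the (non-linear) planar theory of elasticity: from elastic crystals to nematic elastomers*, Arch. Ration. Mech. Anal. 237 (2020), 383–445.

[11] D. Engl, C. Kreisbeck, *On the interplay of anisotropy and geometry for polycrystals in single-slip crystal plasticity*, Z. Angew. Math. Mech. (2022); arXiv:2109.01022.

[12] A. C. Pipkin, T. G. Rogers, *Plane deformations of incompressible fiber-reinforced materials*, J. Appl. Mech. 38 (1971), 634–640.

[13] V. Girault, P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations*, Springer, 1986.
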